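\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Span}[1]{\left\langle\, #1 \,\right\rangle}
\newcommand{\Set}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\UT}{UT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bi-skew braces and circle groups]
      {Bi-Skew Braces, One-Sided Normalisation,\\
       and Circle Groups of Class Two}
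\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20B35, 20F18, 16T25}

\keywords{holomorph, skew braces, bi-skew braces, regular subgroups,
  nilpotent groups, radical rings}

\begin{abstract}
  A.~Caranti has characterised bi-skew braces as pairs of regular
  subgroups that normalise each other, and by means of identities for
  gamma functions.

  We weaken these conditions in two ways. In a finite skew brace, it is
  enough that one of the identities holds for more than $3/4$ of the
  pairs of elements, and this is sharp. For a class of torsion-free
  nilpotent groups, if one of two nilpotent regular subgroups normalises
  the other, then they normalise each other.

  As an application, we construct nilpotent groups of class two which
  are not the circle group of any brace. This solves in the negative a
  problem from the lists of F.~Ced\'o and L.~Vendramin.
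\end{abstract}

\maketitle

\section{Introduction}

Two group operations $\cdot$ and $\circ$ on a set $G$ make up a (right)
\emph{skew brace} $(G, \cdot, \circ)$ when
\begin{equation}
  \label{eq:axiom}
  (x y) \circ z = (x \circ z) \cdot z^{-1} \cdot (y \circ z),
  \qquad \text{for $x, y, z \in G$.}
\end{equation}
One refers to $(G, \cdot)$ as the \emph{additive group} and to
$(G, \circ)$ as the \emph{circle group}, and speaks of a \emph{brace}
when the additive group is abelian. The \emph{bi-skew braces} of
L.~Childs~\cite{Chi19} are the skew braces for which~\eqref{eq:axiom}
remains true after the two operations are exchanged.

The main theorem of A.~Caranti's paper~\cite[Theorem~3.1]{Car20}
identifies bi-skew braces with the regular subgroups $N$ which both
normalise, and are normalised by, the image $\rho(G)$ of the right
regular representation. It also translates this into identities for the
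gamma function of $N$. Other forms of the criterion have since been given
by V.~G.~Bardakov, M.~V.~Neshchadim and
M.~K.~Yadav~\cite[Section~3]{BNY23}, and by L.~Stefanello and
S.~Trappeniers~\cite[Theorem~2.6]{ST23}. In all of them a condition has
to hold at every pair of elements.

In Section~\ref{sec:main} we obtain the same conclusion from weaker
hypotheses. Theorem~\ref{thm:part} shows that it suffices to test the
condition on generators or, in the finite case, on a proportion of the
pairs which we determine exactly. Its proof is a short count, modelled on
the classical one for commuting pairs~\cite{Gus73}; see~\cite{SFJ11} for
the analogous probability attached to a subgroup. Probabilities measuring
how far a skew brace is from being trivial, or almost trivial, have been
studied in~\cite{MY26, FTT26}. Theorem~\ref{thm:side} takes more work. It
shows that for a class of torsion-free nilpotent groups $G$, and for all
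nilpotent $N$, either of the two normalising conditions can be dropped
altogether, and it lists the resulting bi-skew braces.

In Section~\ref{sec:construction} we apply Theorem~\ref{thm:side} to the
question, recalled at the end of~\cite{Car20}, whether every nilpotent
group of class two is the circle group of a brace
(\cite[Problem~10.5]{Ced18}, \cite[Problem~32]{Ven19}). J.~C.~Ault and
J.~F.~Watters~\cite{AW73} proved this for several classes of groups,
including the finite ones, by means of rings $R$ with $R^{3} = 0$.
A.~W.~Hales and I.~B.~S.~Passi~\cite{HP78} showed that such rings do not
always suffice; see~\cite[Section~9]{CJO} for an account. To our
knowledge the question has remained open, both for braces and for radical
rings. We show that the answer is negative, already among the groups of
rational unitriangular $3 \times 3$ matrices (Corollary~\ref{cor:main}).

\section{Preliminaries}
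\label{sec:preliminaries}

Our notation is that of~\cite{Car20}. Maps act on the right,
$u^{v} = v^{-1} u v$, and $[u, v] = u^{-1} u^{v}$. For a group
$G = (G, \cdot)$, let $S(G)$ be the symmetric group on the set $G$, and
$\rho : G \to S(G)$ the right regular representation. The normaliser of
$\rho(G)$ in $S(G)$ is $\Hol(G) = \Aut(G) \rho(G)$.

Let $N$ be any regular subgroup of $S(G)$. Write $\nu(y)$ for the element
of $N$ that takes $1$ to $y$, and set $x \circ y = x^{\nu(y)}$. Then
$(G, \circ)$ is a group, $\nu : (G, \circ) \to N$ is an isomorphism, and
each group operation on $G$ with identity $1$ comes from a unique $N$.
As is well known,
\begin{equation}
  \label{eq:dictionary}
  \begin{aligned}
    \text{$(G, \cdot, \circ)$ is a skew brace}
    &\iff \text{$N \le \Hol(G)$,}\\
    \text{$(G, \circ, \cdot)$ is a skew brace}
    &\iff \text{$\rho(G)$ normalises $N$.}
  \end{aligned}
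\end{equation}
If $N \le \Hol(G)$, then $\nu(y) = \gamma(y) \rho(y)$, where
$\gamma : G \to \Aut(G)$ is the \emph{gamma function} (\emph{GF}) of $N$.
We have
\begin{equation*}
  x \circ y = x^{\gamma(y)} y,
  \qquad
  \gamma(x \circ y) = \gamma(x) \gamma(y),
  \qquad
  N \cap \rho(G) = \rho(\ker(\gamma)).
\end{equation*}
Since $g \circ k = g k$ for $k \in \ker(\gamma)$, the equality
$\gamma(g) = \gamma(h)$ is equivalent to $g^{-1} h \in \ker(\gamma)$.
The GF of a bi-skew brace is called a \emph{bi-GF}.

\begin{theorem}[{\cite[Theorem~3.1]{Car20}}]
  \label{thm:Caranti}
  A GF $\gamma$ is a bi-GF if and only if one, and then each, of the
  following holds for all $x, y \in G$:
  \begin{gather}
    \nu(y)^{\rho(x)} \in N, \label{eq:a}\\
    \gamma(x y) = \gamma(y) \gamma(x), \label{eq:b}\\
    \gamma(x^{\gamma(y)}) = \gamma(x)^{\gamma(y)}, \label{eq:c}\\
    \gamma(x^{-1} y^{-1} x^{\gamma(y)} y) = 1. \label{eq:d}
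  \end{gather}
  Any function $\gamma : G \to \Aut(G)$ that satisfies~\eqref{eq:b}
  and~\eqref{eq:c} for all $x, y$ is a bi-GF.
\end{theorem}

\begin{proposition}[{\cite[Subsection~4.4]{Car20}}]
  \label{prop:Delta}
  Let $D \le Z(G)$, and let $\Delta : G \times G \to D$ be a
  bi-homomorphism (a homomorphism in each variable) with
  $\Delta(D, G) = \Delta(G, D) = 1$. Then
  $x \circ y = x y \Delta(x, y)$ defines a bi-skew brace
  $(G, \cdot, \circ)$.
\end{proposition}

A group has \emph{finite rank} if, for some $r$, all its finitely
generated subgroups can be generated by $r$ elements. We use freely the
elementary theory of nilpotent groups~\cite[Chapters~1 and~2]{LR04}. In
particular, a nilpotent group generated by elements of finite order is
periodic, and in a torsion-free nilpotent group $[a^{m}, b^{n}] = 1$
implies $[a, b] = 1$, for $m, n \ge 1$.

We write $Y^{q}$ for the subgroup generated by the $q$-th powers in a
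group $Y$. The next lemma is standard.

\begin{lemma}
  \label{lem:powers}
  Let $Y$ be nilpotent of class at most $c$, and let $q$ be a power of a
  prime $p > c$.
  \begin{enumerate}
  \item\label{it:HP} If $U \trianglelefteq Y$, $a \in Y$ and $u \in U$,
    then $(a u)^{q} \in a^{q} u^{q} [U, Y]^{q}$.
  \item\label{it:qth} Every element of $Y^{q}$ is a $q$-th power.
  \item\label{it:comm} $[Y^{p}, Y^{p}] \le Y^{p^{2}}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The Hall--Petrescu formula gives
  $a^{q} u^{q} = (a u)^{q} w_{2}^{\binom{q}{2}} \cdots
  w_{c}^{\binom{q}{c}}$, with $w_{j} \in \Span{a, u}' \le [U, Y]$. As $q$
  divides these binomial coefficients, \eqref{it:HP} follows.

  If $Y$ is not abelian, then $H = \Span{a u, Y'}$ has smaller class than
  $Y$, and $a^{q} u^{q} \in H^{q}$ for $a, u \in Y$, by~\eqref{it:HP}.
  Thus~\eqref{it:qth} follows by induction on the class.

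  Finally, for $u \in U = Y^{p}$ and $a \in Y$ we have
  $(a^{p})^{u} = (a [a, u])^{p} \in a^{p} U^{p}$. So
  $[a^{p}, u] \in U^{p}$, and $U^{p} = Y^{p^{2}}$ by~\eqref{it:qth}.
\end{proof}

\begin{definition}
  Let $Y$ be a group. For an infinite set $P$ of primes, put
  \begin{equation*}
    Y(P) = \Set{ y \in Y : \text{$y \in Y^{p}$ for all but finitely many
        $p \in P$} }.
  \end{equation*}
  We call $Y$ \emph{thin} if no element $y \ne 1$ lies in $Y^{p^{2}}$ for
  infinitely many primes $p$.
\end{definition}

\begin{lemma}
  \label{lem:thin}
  Let $Y$ be a thin nilpotent group. Then $Y(P)$ is an abelian
  characteristic subgroup of $Y$, and both $Y$ and $Y / Y(P)$ are
  torsion-free.
\end{lemma}

\begin{proof}
  It is clear that $Y(P)$ is a characteristic subgroup, and it is abelian
  by Lemma~\ref{lem:powers}\eqref{it:comm}. An element of order $n$ is a
  $p^{2}$-th power for all $p \nmid n$, so it is trivial. If
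  $y^{n} \in Y^{p}$ and $p \nmid n$, then $y \in Y^{p}$; hence $Y / Y(P)$
  is torsion-free.
\end{proof}

\section{Regular subgroups which normalise each other}
\label{sec:main}

\subsection{Normalising on part of the group}

When the operations are exchanged, \eqref{eq:axiom} becomes
\begin{equation}
  \label{eq:reverse}
  (x \circ y) z = (x z) \circ \bar{z} \circ (y z),
\end{equation}
where $\bar{z}$ is the inverse of $z$ in $(G, \circ)$.

\begin{theorem}
  \label{thm:part}
  Let $(G, \cdot, \circ)$ be a skew brace, with GF $\gamma$. The
  following are equivalent:
  \begin{enumerate}
  \item\label{it:bi} $(G, \cdot, \circ)$ is a bi-skew brace;
  \item\label{it:gens} there are generating sets $U$ of $(G, \cdot)$ and
    $V$ of $(G, \circ)$ such that $\gamma(v u) = \gamma(u) \gamma(v)$,
    for $u \in U$, $v \in V$.
  \end{enumerate}
  Let now $G \ne 1$ be finite, let $p$ be the least prime dividing
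  $\Size{G}$, and put $\vartheta = 1 - 1/p$. Then these are also
  equivalent to each of
  \begin{enumerate}
    \setcounter{enumi}{2}
  \item\label{it:pairs} one of the relations
    \eqref{eq:a}--\eqref{eq:d} fails for fewer than
    $\vartheta^{2} \Size{G}^{2}$ pairs $(x, y)$;
  \item\label{it:triples} \eqref{eq:reverse} fails for fewer than
    $\vartheta^{3} \Size{G}^{3}$ triples $(x, y, z)$.
  \end{enumerate}
  Moreover, any anti-homomorphism $G \to \Aut(G)$ for which~\eqref{eq:c}
  fails for fewer than $\vartheta^{2} \Size{G}^{2}$ pairs is a bi-GF.
\end{theorem}

Since $\vartheta \ge 1/2$, a finite skew brace is a bi-skew brace as soon
as~\eqref{eq:b} holds for more than $3/4$ of the pairs,
or~\eqref{eq:reverse} holds for more than $7/8$ of the triples. The three
bounds of the theorem are sharp for every $p$.

\begin{example}
  \label{ex:ring}
  Let $G$ be the additive group of the ring $t \F_{p}[t] / (t^{4})$, and
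  let $x \circ y = x + y + x y$, so that $\gamma(y)$ is multiplication by
  $1 + y$. Write $x_{1}$ for the coefficient of $t$ in $x$.
  Then~\eqref{eq:b} fails precisely when $x_{1} y_{1} \ne 0$,
  and~\eqref{eq:reverse} fails precisely when
  $x_{1} y_{1} z_{1} \ne 0$.

  On $G = \F_{p}^{2}$, the rule
  $(x_{1}, x_{2})^{\gamma(y)} = (x_{1} + x_{2} y_{1}, x_{2})$ defines an
  anti-homomorphism $\gamma$ for which~\eqref{eq:c} fails precisely when
  $x_{2} y_{1} \ne 0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
  By Theorem~\ref{thm:Caranti}, \eqref{it:bi} implies the other
  conditions. For the converses, we first compare the four relations at
  individual pairs. Put
  $w = x^{-1} y^{-1} x^{\gamma(y)} y = (y x)^{-1} (x \circ y)$. Then
  \begin{equation*}
    \bigl(\nu(y)^{\rho(x)}\bigr)^{-1} \nu(y)
    = [\rho(x), \nu(y)] = \rho(w),
  \end{equation*}
  so that
  \begin{equation}
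    \label{eq:pointwise}
    \nu(y)^{\rho(x)} \in N
    \iff \gamma(w) = 1
    \iff \gamma(y x) = \gamma(x) \gamma(y).
  \end{equation}
  Also, as $\gamma(x^{\gamma(y)} y) = \gamma(x) \gamma(y)$,
  relation~\eqref{eq:c} holds at $(x, y)$ if and only if~\eqref{eq:b}
  holds at $(x^{\gamma(y)}, y)$. Hence for finite $G$ the four relations
  fail for the same number $f$ of pairs.

  For $x \in G$, the set $S_{x}$ of those $y$ which
  satisfy~\eqref{eq:pointwise} is a subgroup of $(G, \circ)$. We have
  $S_{x} = G$ if and only if $N^{\rho(x)} \le N$. Both groups being
  regular, this means $N^{\rho(x)} = N$. Therefore
  $F = \Set{ x : S_{x} = G }$ is a subgroup of $(G, \cdot)$,
  and~\eqref{it:bi} says that $F = G$. If~\eqref{it:gens} holds, then
  $S_{u} = G$ for $u \in U$, and so $F = G$.

  Suppose now that $G$ is finite and $F \ne G$. The complement of a
  proper subgroup has at least $\vartheta \Size{G}$ elements. Applying
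  this to $F$, and to $S_{x}$ for $x \notin F$, we get
  $f \ge \vartheta^{2} \Size{G}^{2}$. So~\eqref{it:pairs}
  implies~\eqref{it:bi}.

  Next fix $y, z$, and put $\delta = \gamma(z)^{-1}$. Since
  $g z = g^{\delta} \circ z$ for all $g$, equation~\eqref{eq:reverse} is
  equivalent to $(x \circ y)^{\delta} = x^{\delta} \circ y^{\delta}$,
  that is, to
  \begin{equation*}
    x^{\gamma(y) \delta} = x^{\delta \gamma(y^{\delta})}.
  \end{equation*}
  The solutions $x$ form a subgroup of $(G, \cdot)$. This is all of $G$
  if and only if $\gamma(z) \gamma(y) = \gamma(y^{\delta}) \gamma(z)$,
  and the right-hand side equals
  $\gamma(y^{\delta} \circ z) = \gamma(y z)$. Thus~\eqref{eq:reverse}
  fails for at least $\vartheta \Size{G} f$ triples,
  and~\eqref{it:triples} implies~\eqref{it:pairs}.

  Finally, let $\gamma$ be an anti-homomorphism. For fixed $y$, both
  sides of~\eqref{eq:c} are anti-homomorphisms in $x$, so they agree on a
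  subgroup. The $y$ for which they agree everywhere form a subgroup too,
  namely the preimage under $\gamma$ of
  \begin{equation*}
    \Set{ \beta \in \Aut(G) :
      \text{$\gamma(x^{\beta}) = \gamma(x)^{\beta}$ for all $x$} }.
  \end{equation*}
  The same count shows that~\eqref{eq:c} either holds everywhere, in
  which case Theorem~\ref{thm:Caranti} applies, or fails for at least
  $\vartheta^{2} \Size{G}^{2}$ pairs.
\end{proof}

\subsection{Normalising on one side only}

We now come to groups for which one half of the condition of
Theorem~\ref{thm:Caranti} implies the other.

\begin{theorem}
  \label{thm:side}
  Let $G$ be a thin nilpotent group of finite rank. Suppose that
  $G / G(P) G(Q)$ is periodic for some infinite sets of primes $P, Q$,
  and put $D = G(P) \cap G(Q)$. Then $G' \le D \le Z(G)$.

  For a nilpotent regular subgroup $N$ of $S(G)$, with associated
  operation $\circ$, the following are equivalent:
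  \begin{enumerate}
  \item\label{it:hol} $N \le \Hol(G)$;
  \item\label{it:norm} $\rho(G)$ normalises $N$;
  \item\label{it:biskew} $(G, \cdot, \circ)$ is a bi-skew brace;
  \item\label{it:Delta} $x \circ y = x y \Delta(x, y)$, for a
    bi-homomorphism $\Delta : G \times G \to D$.
  \end{enumerate}
  Every bi-homomorphism $G \times G \to D$ arises from such an $N$.
\end{theorem}

\begin{example}
  The hypotheses on powers are both needed. Replace $\F_{p}$ by $\Z$ or
  by $\Q$ in the ring of Example~\ref{ex:ring}. In each case $N$ is
  abelian and satisfies~\eqref{it:hol}, but not~\eqref{it:biskew}. The
  group $\Z^{3}$ is thin, and $G = \Q^{3}$ satisfies $G = G(P)$.

  The nilpotence of $N$ is needed as well. Let $G$ be the additive group
  of the rationals with odd squarefree denominator, which is thin and
  equal to $G(P)$. Reading exponents in $G / 2G$, the rule
  $x^{\gamma(y)} = (-1)^{y} x$ defines a bi-GF. The centraliser in $S(G)$
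  of its regular subgroup is regular, and normalised by $\rho(G)$. It
  contains the map $x \mapsto x + (-1)^{x}$, which is not in $\Hol(G)$.
\end{example}

The proof of Theorem~\ref{thm:side} occupies the rest of this section. We
first show that $\rho(G) N$ is nilpotent, and then compare powers in its
two regular subgroups.

\subsection{The product is nilpotent}

\begin{proposition}
  \label{prop:nilpotent}
  Let $G$ be a torsion-free nilpotent group of finite rank, and $N$ a
  nilpotent regular subgroup of $S(G)$. Then $X = \rho(G) N$ is a
  nilpotent group in each of the following cases:
  \begin{enumerate}
  \item\label{it:easy} $N \le \Hol(G)$, and $G$ is thin;
  \item\label{it:hard} $\rho(G)$ normalises $N$.
  \end{enumerate}
\end{proposition}

Case~\eqref{it:hard} belongs to the theory of factorised groups of finite
rank, for which see~\cite{Wil89, AFG91}. We give a direct proof. Its
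first step is a variant of the fact that a radical ring whose circle
group has finite rank is nil~\cite{AD95}.

An \emph{affine action} of a group $\Gamma$ on an abelian group $(M, +)$
is an action of the form $m \mapsto m g + \pi(g)$, where $m \mapsto m g$
is a $\Gamma$-module structure on $M$. Thus
$\pi(g h) = \pi(g) h + \pi(h)$, and the action is transitive when $\pi$
is onto. We say that $\Gamma$ acts \emph{nilpotently} on a module if the
module has a finite series of submodules with trivial action on the
factors.

\begin{lemma}
  \label{lem:central}
  Let a group $\Gamma$ of finite rank have a transitive affine action on
  $M$, and let $z \in Z(\Gamma)$. Then $M (z - 1)^{k} = 0$ for some $k$.
\end{lemma}

\begin{proof}
  Put $u = \pi(z)$. From $\pi(z g) = \pi(g z)$ we obtain
  \begin{equation}
    \label{eq:central}
    u (g - 1) = \pi(g) (z - 1), \qquad \text{for $g \in \Gamma$.}
  \end{equation}
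  Make $M$ a $\Z[T]$-module by letting $T$ act as $z - 1$; this commutes
  with the action of $\Gamma$. As $\pi$ is onto, \eqref{eq:central} shows
  that it is enough to prove that some power of $T$ annihilates $u$.

  Suppose not. Then some prime ideal $\mathfrak{p}$, minimal over the
  annihilator of $u$, does not contain $T$. As $\Z[T]$ is noetherian,
  $\mathfrak{p}$ is the annihilator of some $w \in u \Z[T]$. Let
  $\Lambda = \Z[T] / \mathfrak{p}$, and let $t \ne 0$ be the image of $T$
  in this domain.

  Given $f \in \Z[T]$, choose $g$ with $\pi(g) = u f$.
  By~\eqref{eq:central} we have $u g = u (1 + T f)$, and hence
  \begin{equation}
    \label{eq:eigen}
    w g = w (1 + T f).
  \end{equation}
  Since $w g \ne 0$, it follows that $0 \notin 1 + t \Lambda$.

  The elements $g \in \Gamma$ such that $w g a = w b$ for some
  $a, b \in \Z[T] \setminus \mathfrak{p}$ form a subgroup. The map
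  $g \mapsto b / a$ is a well defined homomorphism from this subgroup to
  the multiplicative group of the field of fractions of $\Lambda$. Its
  image has finite rank, and contains $1 + t \Lambda$
  by~\eqref{eq:eigen}.

  Now $\Z[T]$ is a Jacobson ring, so $\Lambda$ has zero Jacobson radical.
  That is, for each $a \ne 0$ in $\Lambda$ the set $1 + a \Lambda$
  contains a non-unit. We can therefore choose recursively non-units
  \begin{equation*}
    s_{n} \in 1 + t s_{1} \cdots s_{n-1} \Lambda,
    \qquad n \ge 1,
  \end{equation*}
  which are non-zero as they lie in $1 + t \Lambda$. Each $s_{n}$ lies in
  a maximal ideal, and this contains no other $s_{m}$. Hence the $s_{n}$
  are multiplicatively independent, which contradicts the finiteness of
  the rank.
\end{proof}

\begin{lemma}
  \label{lem:affine}
  Let a nilpotent group $\Gamma$ of finite rank have a transitive affine
  action on a torsion-free abelian group $M$. Then $\Gamma$ acts
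  nilpotently on $V = M \otimes \Q$.
\end{lemma}

\begin{proof}
  Extend $V$ to a module $W = V \oplus \Q e$, by setting
  $e g = e + \pi(g)$. We prove that $\Gamma$ acts nilpotently on $W$, by
  induction on the class of $\Gamma$. The case $\Gamma = 1$ is clear.

  Let $Z = Z(\Gamma)$. For $z \in Z$ we have $W (z - 1) \le V$, so
  $z - 1$ is nilpotent on $W$ by Lemma~\ref{lem:central}. Choose
  $z_{1}, \dots, z_{r} \in Z$ with $Z / \Span{z_{1}, \dots, z_{r}}$
  periodic. The commuting operators $z_{i} - 1$ on $W$ generate a
  nilpotent $\Q$-algebra $\mathfrak{a}$, without unity. If $z \in Z$,
  then $z^{n} - 1 \in \mathfrak{a}$ for some $n \ge 1$. The binomial
  series for the $n$-th root expresses $z - 1$ as a rational polynomial
  in $z^{n} - 1$ without constant term, so $z - 1 \in \mathfrak{a}$.

  Put $W_{0} = W$ and $W_{j} = W \mathfrak{a}^{j}$. These submodules form
  a finite series, with $W_{1} \le V$, and $Z$ acts trivially on
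  $W / W_{1}$. Hence $\Gamma / Z$ has a transitive affine action on the
  image of $M$ in $V / W_{1}$. By induction, $\Gamma$ acts nilpotently on
  $W / W_{1}$, with a series of length $\ell$, say. Each element of
  $\mathfrak{a}^{j}$ induces a module homomorphism
  $W / W_{1} \to W_{j} / W_{j+1}$, and the images of these span
  $W_{j} / W_{j+1}$. So $\Gamma$ acts nilpotently on every
  $W_{j} / W_{j+1}$, again with length at most $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nilpotent}]
  In case~\eqref{it:easy}, let $G$ have class $c$ and rank $r$, and put
  $m = 2 r c$. For each prime $p$, the group $G / G^{p^{2}}$ is a
  $p$-group of order at most $p^{m}$, and $X$ permutes its elements. The
  group induced by $N$ is nilpotent and transitive, of degree a power of
  $p$. Its Hall $p'$-subgroup is normal, so has orbits of equal length,
  and is therefore trivial. Thus $X$ induces a finite $p$-group, in which
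  the image of $\rho(G)$ is a normal subgroup of order at most $p^{m}$.
  It follows that
  \begin{equation*}
    [\rho(G), \underbrace{X, \dots, X}_{m}] \le \rho(G^{p^{2}})
  \end{equation*}
  for all $p$. As $G$ is thin, the left-hand side is trivial. Since
  $X / \rho(G)$ is nilpotent, so is $X$.

  In case~\eqref{it:hard}, identify the set $G$ with $N$ via $\nu$. Then
  $x \in X$ acts on $N$ as $n \mapsto \nu(1^{x}) \, n^{x}$. Let $U$ be a
  characteristic subgroup of $N$. If $N / U$ is abelian, we obtain a
  transitive affine action of $\rho(G)$ on $N / U$, where the module
  structure is given by conjugation. Also, the orbit $H = 1^{U}$ is a
  block for $X$, and hence a subgroup of $G$. If $U$ is abelian, we
  obtain a regular affine action of $H$ on $U$.

  We claim that $N$ is torsion-free. Otherwise, for some prime $p$ the
  subgroup $U = \Set{ n \in Z(N) : n^{p} = 1 }$ is non-trivial. Take
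  $1 \ne z \in Z(H)$, and write $U$ additively. By
  Lemma~\ref{lem:central}, for a large enough power $q$ of $p$ we have
  \begin{equation*}
    \pi(z^{q}) = \pi(z) (1 + z + \dots + z^{q-1})
    = \pi(z) (z - 1)^{q-1} = 0.
  \end{equation*}
  The action being regular, $z^{q} = 1$. This is impossible, as $G$ is
  torsion-free.

  Let $L_{i}$ be the $i$-th term of the lower central series of $N$, and
  let $N_{i} / L_{i}$ be the torsion subgroup of $N / L_{i}$. As $N$ is
  torsion-free, the $N_{i}$ form a central series of $N$ ending in $1$,
  with torsion-free factors, and
  \begin{equation*}
    (N_{i} / N_{i+1}) \otimes \Q \cong (L_{i} / L_{i+1}) \otimes \Q.
  \end{equation*}
  By Lemma~\ref{lem:affine}, $X$ acts nilpotently on
  $V = (N / N_{2}) \otimes \Q$. It then acts nilpotently on
  $V^{\otimes i}$, which maps onto $(L_{i} / L_{i+1}) \otimes \Q$, and so
  on each $N_{i} / N_{i+1}$. Since $X / N$ is nilpotent, so is $X$.
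\end{proof}

\subsection{Powers in two regular subgroups}

The next lemma is in the spirit of the comparisons between additive and
circle orders for large primes made in~\cite{FCC12, Bac16}.

\begin{lemma}
  \label{lem:regular}
  Let $X$ be a nilpotent permutation group of class at most $c$, on a set
  with a distinguished point $1$. Let $R, R'$ be regular subgroups of
  $X$, with $R \trianglelefteq X$.
  \begin{enumerate}
  \item\label{it:periodic} $R$ is periodic if and only if $R'$ is.
  \item\label{it:orbits} If $q$ is a power of a prime $p > c$, then
    $X^{q}$, $R^{q}$ and $(R')^{q}$ have the same orbit through $1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $X_{1}$ be the stabiliser of $1$, and put $R_{0} = R$,
  $R_{i+1} = [R_{i}, X]$. Each element of $X$ can be written uniquely as
  $s n$, with $s \in X_{1}$ and $n \in R$. For each $n \in R$ there is
  exactly one $s$ such that $s n \in R'$.

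  Put $R'_{i} = R' \cap X_{1} R_{i}$. As $X$ centralises
  $R_{i} / R_{i+1}$, the map $s n \mapsto n R_{i+1}$ is a homomorphism of
  $R'_{i}$ onto $R_{i} / R_{i+1}$, with kernel $R'_{i+1}$. So $R$ and
  $R'$ have finite series with the same factors,
  and~\eqref{it:periodic} follows.

  By Lemma~\ref{lem:powers}\eqref{it:HP},
  \begin{equation}
    \label{eq:sn}
    (s n)^{q} \in s^{q} n^{q} R_{i+1}^{q},
    \qquad \text{for $s \in X_{1}$, $n \in R_{i}$.}
  \end{equation}
  Taking $i = 0$, and using Lemma~\ref{lem:powers}\eqref{it:qth}, we get
  $1^{X^{q}} = 1^{R^{q}}$, and this orbit contains
  $\Omega = 1^{(R')^{q}}$. We show that $1^{R_{i}^{q}} \subseteq \Omega$,
  by downward induction on $i$. An element of $R_{i}^{q}$ has the form
  $n^{q}$, with $n \in R_{i}$. Choose $s \in X_{1}$ so that
  $g = s n \in R'$. As $R_{i+1}^{q} \trianglelefteq X$,
  \eqref{eq:sn} yields $n^{q} = s^{-q} m g^{q}$, for some
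  $m \in R_{i+1}^{q}$. Hence
  $1^{n^{q}} = (1^{m})^{g^{q}} \in \Omega^{g^{q}} = \Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:side}]
  Assume~\eqref{it:hol} or~\eqref{it:norm}, and let $X = \rho(G) N$. One
  of the two regular subgroups is normal in $X$, and $X$ is nilpotent by
  Lemma~\ref{lem:thin} and Proposition~\ref{prop:nilpotent}.
  Lemma~\ref{lem:regular} gives, for all large primes $p$,
  \begin{equation}
    \label{eq:orbits}
    1^{X^{q}} = 1^{N^{q}} = G^{q},
    \qquad \text{for $q = p, p^{2}$.}
  \end{equation}

  If $x \in X^{p^{2}}$ for infinitely many $p$, the same is true of every
  conjugate of $x$. By~\eqref{eq:orbits} and the thinness of $G$, all
  these conjugates fix $1$, so $x = 1$. Thus $X$ is thin, and
  Lemma~\ref{lem:thin} applies to it. From~\eqref{eq:orbits} we also get
  \begin{equation}
    \label{eq:XP}
    1^{X(P)} = G(P),
    \quad
    \rho(G(P)) \le X(P),
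    \quad
    \nu(G(P)) = N(P) \le X(P),
  \end{equation}
  and similarly for $Q$.

  We claim that $X / Y$ is periodic, where $Y = X(P) X(Q)$. The groups
  $X(P)$ and $N(P)$ are normalised by the transitive group $N$, and have
  the same orbit through $1$. So all their orbits coincide. The same
  holds for $X(P)$ and $\rho(G(P))$, and with $Q$ in place of $P$.
  Therefore $Y$, $N(P) N(Q)$ and $\rho(G(P) G(Q))$ have the same orbits.
  On the set of these orbits, $\rho(G)$ and $N$ induce regular groups
  isomorphic to $G / G(P) G(Q)$ and $N / N(P) N(Q)$. The first is
  periodic, and then so is the second, by
  Lemma~\ref{lem:regular}\eqref{it:periodic}. Hence the nilpotent group
  $X / Y$ is generated by two periodic subgroups, and the claim follows.

  Let $C = X(P) \cap X(Q)$. In the torsion-free nilpotent group
  $X / X(P)$, every element has a positive power in the abelian subgroup
  $Y / X(P)$. So $X / X(P)$ is abelian, and likewise $X / X(Q)$. Next,
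  $C$ is centralised by the abelian groups $X(P)$ and $X(Q)$, and thus by
  $Y$. As $X$ is torsion-free and $X / Y$ is periodic, $C$ is centralised
  by $X$. We have shown that
  \begin{equation*}
    X' \le C \le Z(X).
  \end{equation*}

  An element of the centre of a transitive group is determined by the
  image of one point. If $x \in C$, then by~\eqref{eq:XP} the point
  $d = 1^{x}$ lies in $D$. Conversely, for $d \in D$ both $\rho(d)$ and
  $\nu(d)$ lie in $C$. It follows that
  \begin{equation*}
    X' \le C = \rho(D) = \nu(D) \le \rho(G) \cap N.
  \end{equation*}
  Thus $\rho(G)$ and $N$ are both normal in $X$, which
  is~\eqref{it:biskew}. Taking $N = \rho(G)$, we obtain
  $G' \le D \le Z(G)$.

  Let $\gamma$ be the GF of $N$, and put
  $\Delta(x, y) = x^{-1} x^{\gamma(y)}$. Then
  \begin{equation*}
    \rho(\Delta(x, y)) = [\rho(x), \gamma(y)] \in X' \le \rho(D).
  \end{equation*}
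  As $X$ has class at most two, and $\gamma$ is an anti-homomorphism by
  Theorem~\ref{thm:Caranti}, $\Delta$ is a bi-homomorphism into $D$.
  Since $x \circ y = x \Delta(x, y) y$, we have~\eqref{it:Delta}.

  Conversely, let $\Delta : G \times G \to D$ be any bi-homomorphism, and
  let $d \in D$. If $g \in G(P)$, then $\Delta(d, g) \in G^{p^{2}}$ for
  all but finitely many $p \in P$, so that $\Delta(d, g) = 1$. The same
  holds for $g \in G(Q)$. Since $G / G(P) G(Q)$ is periodic and $D$ is
  torsion-free, $\Delta(D, G) = 1$. By symmetry $\Delta(G, D) = 1$.
  Proposition~\ref{prop:Delta} now shows that $\Delta$ defines a bi-skew
  brace. Its circle group is nilpotent, being a central extension of $D$
  by $G / D$. This proves the last statement, and that~\eqref{it:Delta}
  implies~\eqref{it:biskew}. Finally, \eqref{it:biskew}
  implies~\eqref{it:hol} and~\eqref{it:norm},
  by~\eqref{eq:dictionary}.
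\end{proof}

\section{A construction}
\label{sec:construction}

\subsection{Subgroups of the rational Heisenberg group}

We borrow from the theory of torsion-free abelian groups the device of
making a group rigid by adjoining roots of different elements for
different primes.

Let $\mathbb{H} = \Q^{2} \times \Q$, with product
\begin{equation*}
  (v, c) (v', c')
  = \bigl(v + v', \, c + c' + \tfrac{1}{2} \det(v, v')\bigr).
\end{equation*}
This group is isomorphic to $\UT_{3}(\Q)$, and in it
\begin{equation*}
  (v, c)^{n} = (n v, n c),
  \qquad
  [(v, c), (v', c')] = (0, \det(v, v')).
\end{equation*}

Partition the odd primes into three infinite sets $P_{1}, P_{2}, P_{3}$,
and let $v_{1} = (1, 0)$, $v_{2} = (0, 1)$, $v_{3} = (1, 1)$. Let $B$ be
the additive group of the rationals with odd squarefree denominator, and
let
\begin{equation*}
  A = \Span{ v_{i} / p : p \in P_{i},\ i = 1, 2, 3 } \le B \times B.
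\end{equation*}
As the $P_{i}$ are disjoint, $\det(v, v') \in B$ for all $v, v'$ among
these generators, and so for all $v, v' \in A$. For $v = (a, b) \in A$
the product $a b$ has odd denominator; let $\varepsilon(v) \in \Set{0, 1}$
be its residue modulo $2$. Define
\begin{equation}
  \label{eq:G}
  G = \Set{ (v, c) \in \mathbb{H} :
    v \in A, \ c \in \tfrac{1}{2} \varepsilon(v) + B }.
\end{equation}
We have $\varepsilon(-v) = \varepsilon(v)$ and
\begin{equation*}
  \varepsilon(v + v') \equiv \varepsilon(v) + \varepsilon(v') + \det(v, v')
  \pmod{2 B}.
\end{equation*}
Hence $G$ is a subgroup of $\mathbb{H}$. It is torsion-free, of class two
and of finite rank, with $Z(G) = \Set{0} \times B$ and
$G / Z(G) \cong A$.

\begin{theorem}
  \label{thm:Heisenberg}
  Let $G$ be as in~\eqref{eq:G}, and let $\circ$ be an operation such
  that $(G, \circ)$ is a nilpotent group. The following are equivalent:
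  \begin{enumerate}
  \item $(G, \cdot, \circ)$ is a skew brace;
  \item $(G, \circ, \cdot)$ is a skew brace;
  \item $(G, \cdot, \circ)$ is a bi-skew brace;
  \item there is $n \in \Z$ such that $x \circ y = x y [x, y]^{n}$, for
    all $x, y \in G$.
  \end{enumerate}
  None of the groups $(G, \circ)$ that occur is abelian.
\end{theorem}

The operations in the last condition are instances of the brace blocks of
Caranti and Stefanello~\cite{CS22}. The point is that there are no
others.

\begin{proof}[Proof of Theorem~\ref{thm:Heisenberg}]
  We check the hypotheses of Theorem~\ref{thm:side}, with $P = P_{1}$ and
  $Q = P_{2}$. Let $p$ be odd. By Lemma~\ref{lem:powers}\eqref{it:qth},
  the elements of $G^{p^{2}}$ are $p^{2}$-th powers. Their coordinates
  thus lie in $\frac{1}{2} p^{2} B$, and have numerators divisible by
  $p$. Hence $G$ is thin.

  For $i = 1, 2$ and $p \in P_{i}$ we have $(v_{i} / p, 0) \in G$, so
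  $(v_{i}, 0) \in G(P_{i})$. Each element of $B$ lies in $p B$ for all
  but finitely many $p$, so $Z(G) \le G(P_{1}) \cap G(P_{2})$. Therefore
  $G / G(P_{1}) G(P_{2})$ is a quotient of the periodic group
  $A / \Z^{2}$. Theorem~\ref{thm:side} applies, and $D = Z(G)$.

  Each of the four conditions forces $(G, \circ)$ to have identity $1$.
  By~\eqref{eq:dictionary}, it remains to determine the
  bi-homomorphisms $\Delta : G \times G \to D$. We have seen that they
  are trivial on $D$ in each variable, so they correspond to the
  bi-additive maps $\delta : A \times A \to B$. For such a map,
  \begin{equation*}
    \delta(v_{i}, v_{i})
    = p^{2} \delta(v_{i} / p, v_{i} / p) \in p^{2} B,
    \qquad \text{for all $p \in P_{i}$.}
  \end{equation*}
  Hence $\delta(v_{i}, v_{i}) = 0$ for $i = 1, 2, 3$. Since
  $v_{3} = v_{1} + v_{2}$, we get
  $\delta(v_{2}, v_{1}) = - \delta(v_{1}, v_{2})$. As $A / \Z^{2}$ is
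  periodic, it follows that $\delta = n \det$, where
  $n = \delta(v_{1}, v_{2}) \in B$.

  Let $p$ be an odd prime, say $p \in P_{i}$, and take $j \ne i$. Then
  $\pm n / p = \delta(v_{i} / p, v_{j}) \in B$, so $p$ does not divide
  the denominator of $n$. Thus $n \in \Z$, and
  $\Delta(x, y) = [x, y]^{n}$. Conversely, this is a bi-homomorphism for
  every $n \in \Z$.

  In coordinates the operation reads
  \begin{equation*}
    (v, c) \circ (v', c')
    = \bigl(v + v', \, c + c' + (n + \tfrac{1}{2}) \det(v, v')\bigr),
  \end{equation*}
  which is not commutative, as $n + \frac{1}{2} \ne 0$.
\end{proof}

\subsection{Nilpotent groups of class two as circle groups}

The construction of Ault and Watters, in the form given
in~\cite[Subsection~4.6]{Car20}, takes $n = -1/2$. It is not available in
$G$, where the commutator $(0, 1)$ has no square root.
Theorem~\ref{thm:Heisenberg} shows that nothing can take its place.

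\begin{corollary}
  \label{cor:main}
  There are $2^{\aleph_{0}}$ pairwise non-isomorphic subgroups of
  $\UT_{3}(\Q)$, nilpotent of class two, none of which is the circle
  group of a left or right brace. In particular, none of them is the
  circle group of a radical ring.
\end{corollary}

\begin{proof}
  Let $G$ be as in~\eqref{eq:G}. A right brace with circle group
  $(G, \cdot)$ is a skew brace $(G, \circ, \cdot)$ with $(G, \circ)$
  abelian, and this is excluded by Theorem~\ref{thm:Heisenberg}. A left
  brace becomes a right one when its circle group is replaced by the
  opposite group, which is isomorphic to it. A radical ring is a brace.

  No two of the $v_{i}$ are proportional modulo any prime, so
  $v_{1} / p \in A$ only if $p \in P_{1}$. Thus $P_{1}$ is the set of
  primes $p$ for which $(v_{1}, 0)$ is a $p$-th power in $G$. The
  elements of a countable group determine only countably many sets of
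  primes in this way, while there are $2^{\aleph_{0}}$ choices for
  $P_{1}$.
\end{proof}

This solves~\cite[Problem~10.5]{Ced18} and~\cite[Problem~32]{Ven19}, as
well as the version for two-sided braces which follows the latter
in~\cite{Ven19}. Among torsion-free groups the examples have the least
possible torsion-free rank, since a torsion-free nilpotent group of
torsion-free rank at most two is abelian.

\end{document}
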